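# Decays of ℓ=1 Baryons — The Operator Expansion to All Orders in $1/N_c$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find a complete and independent set of operators for the one-meson decays of the **70**-plet baryons to all orders in $1/N_c$, both in the SU(3) limit and for arbitrary strange quark mass. We derive four sum rules for pion widths that involve no couplings or mixing angles and are first corrected at order $1/N_c^2$. When flavor breaking is allowed, only one leading-order coupling distinguishes large $N_c$ from the quark model. In the fit of Carone, Georgi, Kaplan and Morin, which suggested that two-body operators are suppressed, this coupling is not small.

## 1 Introduction

The lightest negative-parity baryons fill a **70** of spin-flavor SU(6) with one unit of orbital angular momentum. In the nonrelativistic quark model (NRQM) they decay to the ground-state **56** through a one-body operator: the excited quark alone emits the meson.

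Carone, Georgi, Kaplan and Morin [1] asked whether large $N_c$ explains the success of this picture. Using Witten's counting rules [2], they selected three s-wave and four d-wave operators of leading order. Five of these are two-body operators, and their fitted coefficients came out small. The tentative conclusion was that large $N_c$ does not account for everything in the NRQM.

Later work showed that the multiplet splits at large $N_c$ into towers labeled by a grand spin $K$ [3,4]. Goity, Schat and Scoccola [5] constructed the two-flavor decay operators through order $1/N_c$, testing independence by computing matrix elements. Jayalath, Goity, González de Urreta and Scoccola [6] treated three flavors, keeping SU(3)-symmetric operators of up to two bodies and one-body breaking terms. They omitted the three-body operators of the same order, although a later nonstrange fit found one of these to be important [7]. The parameter-free width relations in [5,6] hold at leading order. For ground-state baryons the operator expansion is known to all orders [8], but we know of no such result for these decays.

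In this paper we supply one. We reduce every decay operator, involving any number of quarks, to a unique standard form that displays its true order in $1/N_c$. We then identify what the test proposed in [1] measures, and find all linear relations among the mixing-independent s- and d-wave pion widths of the nonstrange states that survive the $1/N_c$ corrections. These are analogues of the scattering relations of Cohen, Dakin, Nellore and Lebed [9].

Section 2 sets up the states and the counting rules. Section 3 gives the operator basis and compares it with the NRQM. Section 4 gives the sum rules, and Section 5 our conclusions. The proofs are in Appendices A and B. Appendix C translates the couplings of [1].

## 2 Preliminaries

We make the assumptions of [1,5,6]. The baryons are described in the spin-flavor space of $N_c$ quarks, the excited states belong to a single mixed-symmetry multiplet, and an $n$-body operator carries a factor $N_c^{1-n}$. Mixing within the multiplet is arbitrary. We take $N_c$ odd and keep the names **56** and **70** for all $N_c$.

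Let $q^\dagger_{\alpha A}$ and $\chi^\dagger_{\alpha A}$ be bosonic operators that create a ground-state and an excited quark of spin $\alpha$ and flavor $A$. The orbital state is carried separately by a polarization vector $\vec\varepsilon$. For a spin-flavor matrix $\Gamma$ we write

$$[\Gamma]=q^\dagger\Gamma q,\qquad [\Gamma]_*=q^\dagger\Gamma\chi/\sqrt{N_c}. \tag{2.1}$$

The **56** consists of the states with $N_c$ quanta of $q$. The **70** consists of the states with $N_c-1$ quanta of $q$ and one of $\chi$ that are annihilated by $[1]_*$. Since $[1]_*[1]_*^\dagger=1$ on the **56**, the projector on the **70** is

$$\Pi=1-[1]_*^\dagger[1]_*. \tag{2.2}$$

The emitted meson is described by a traceless flavor matrix $M$. An *allowed operator* is a polynomial in $q/\sqrt{N_c}$, $q^\dagger/\sqrt{N_c}$ and $1/N_c$ that is linear in $\chi$ and $M$ and conserves quark number. This is Witten's counting, with the factor $1/f_\pi\sim N_c^{-1/2}$ included. The number of bodies is arbitrary, and as usual the sum over it is treated term by term.

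A spin-flavor tensor of given rank couples to $\vec\varepsilon$ and the meson partial wave in at most one way. The s-wave uses rank 1, and the d-wave uses ranks 1, 2 and 3.

We call a state *low-lying* if its spin and strangeness stay fixed as $N_c\to\infty$. In such states the $u$ and $d$ quarks can be described by a collective coordinate $U\in SU(2)$ [8,10], and the strange quarks by oscillators $s_\alpha=q_{\alpha s}$, as in the bound-state approach [11]. Let $\vec S$ be the spin of the light quarks. For $i=u,d$, Appendix A gives

$$q_{\alpha i}/\sqrt{N_c}=h_{\alpha i}+O(1/N_c),\qquad h_{\alpha i}=U^*_{\alpha i}/\sqrt2 .$$

We set $h_{\alpha s}=0$ and $\sigma^0=1$. Then $h^\dagger\sigma^\mu\sigma^\nu h=\delta^{\mu\nu}$, so the four vectors $\sigma^\mu h$ are an orthonormal basis for one light quark. The eight components of the meson in this frame are

$$X^i=h^\dagger\sigma^iMh,\quad \eta=h^\dagger Mh,\quad \bar\kappa_\alpha=(h^\dagger M)_{\alpha s},\quad \kappa_\alpha=(Mh)_{\alpha s}. \tag{2.3}$$

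They describe $\pi$, $\eta$, $\bar K$ and $K$ emission. The components of the excited quark are $\beta^0=h^\dagger\chi$ and the five operators

$$\beta^i=h^\dagger\sigma^i\chi,\qquad \chi_{\alpha s}. \tag{2.4}$$

## 3 Formalism

We first assume only that isospin and strangeness are conserved. Give $\vec S$ weight 1, and $s$ and $s^\dagger$ weight $\frac12$. The standard form is

$$\mathcal O=\sum_{p=0,\frac12,1,\dots}N_c^{-p}\sum_{m,\beta}P_{p;m\beta}(\vec S,s^\dagger,s)\,m\,\beta . \tag{3.1}$$

Here $m$ runs over (2.3) and $\beta$ over (2.4). The $P$'s are polynomials with constant coefficients, symmetrized in $\vec S$ and normal ordered. Their monomials have weight $p,p-1,\dots$, and each term conserves strangeness. We prove three statements in Appendix A.

1. On the **70**, every allowed operator has an expansion (3.1).
2. The expansion is unique. If it begins at $N_c^{-p}$, all matrix elements between low-lying states are $O(N_c^{-p})$, and at least one is of exactly this order.
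3. Up to any given order, every choice of the $P$'s is realized by an allowed operator.

Thus there are no further operator identities, and no cancellations that push a combination of terms to higher order.

In the SU(3) limit the answer is simpler. Define sixteen operators

$$Q^\mu=[\sigma^\mu M]_*,\qquad Q^{\mu j}=\frac1{N_c}[\sigma^\mu M]\,[\sigma^j]_*, \tag{3.2}$$

with $\mu=0,\dots,3$ and $j=1,2,3$. On the **70**, every allowed SU(3)-invariant operator is equal, for all $N_c$, to a finite sum

$$\mathcal O=\sum_{p=0,1,\dots}N_c^{-p}\sum_{Q}P_{p;Q}(\vec S_{\rm tot})\,Q,\qquad \deg P_{p;Q}\le p, \tag{3.3}$$

where $\vec S_{\rm tot}$ is the spin of the final baryon. Statements 2 and 3 again hold, and the reduction never raises the number of bodies.

Counting operators now only requires adding angular momenta. The $Q$'s have ranks $0,0,1,1,1,2$, and symmetrized products of $p$ spins have ranks $p,p-2,\dots$. In (3.1), strangeness conservation fixes the excess of $s^\dagger$ over $s$. It is 0 for $X\beta$, $\eta\beta$ and $\bar\kappa\chi_s$; it is $+1$ for $X\chi_s$, $\eta\chi_s$ and $\kappa\beta$; it is $-1$ for $\bar\kappa\beta$; and it is $+2$ for $\kappa\chi_s$. Table 1 gives the result.

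| Order | $1$ | $N_c^{-1/2}$ | $N_c^{-1}$ | $N_c^{-2}$ | $N_c^{-3}$ | each higher order |
|---|---|---|---|---|---|---|
| SU(3) limit, s-wave | 3 | 0 | 6 | 7 | 7 | 7 |
| SU(3) limit, d-wave | 4 | 0 | 11 | 18 | 22 | 23 |
| any $m_s$, s-wave | 3 | 7 | 17 | | | |
| any $m_s$, d-wave | 4 | 10 | 29 | | | |

*Table 1. Number of new operators at each order (shown through $1/N_c$ for arbitrary $m_s$). Independence refers to the whole large-$N_c$ multiplet.*

For pion decays of nonstrange states only the terms $P(\vec S)X^i\beta^j$ remain. Through order $1/N_c$ they give $1+3$ s-wave and $2+6$ d-wave operators, in agreement with [5].

Ref. [6] lists seven s-wave and ten d-wave SU(3)-symmetric operators of at most two bodies. It finds that five and seven are independent on the multiplets present at $N_c=3$. Eq. (3.3) shows that this reduction is an identity on the whole multiplet. It also gives the missing operators of order $1/N_c$: the products $S^k_{\rm tot}Q^{\mu j}/N_c$, four in the s-wave and eight in the d-wave.

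### NRQM versus Large-$N_c$

The operators of [1] are, apart from common factors,

$$a\,M_*\vec\sigma_*\!\cdot\vec\varepsilon+\sum_{x\ne *}M_x\left[ib\,\vec\sigma_x\!\cdot(\vec\sigma_*\times\vec\varepsilon)+c\,\vec\sigma_*\!\cdot\vec\varepsilon\,\right] \tag{3.4}$$

for the s-wave, and

$$T^{ij}\Big\{d\,M_*\sigma_*^i\varepsilon^j+\sum_{x\ne *}M_x\left[ie\,(\vec\sigma_x\times\vec\sigma_*)^i\varepsilon^j+if\,\sigma_x^i(\vec\sigma_*\times\vec\varepsilon)^j+g\,\sigma_*^i\varepsilon^j\right]\Big\} \tag{3.5}$$

for the d-wave. The star marks the excited quark, $T^{ij}$ is the symmetric traceless d-wave tensor, and $b,c,e,f,g$ are of order $1/N_c$.

By (3.1), only four tensors contribute at leading order, whatever the value of $m_s$. Table 2 gives their coefficients, which are derived in Appendix C.

| Meson | Tensor | s-wave | d-wave |
|---|---|---|---|
| $\bar K$ | $\bar\kappa\vec\sigma\chi_s$ | $a$ | $d$ |
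| $\eta$ | $\eta\vec\beta$ | $a+N_cc$ | $d+N_cg$ |
| $\pi$ | $-i\vec X\times\vec\beta$ | $a-N_cb$ | $d-N_c(e-f/2)$ |
| $\pi$ | rank-2 part of $X^i\beta^j$ | — | $\propto N_cf$ |

*Table 2. Leading couplings in terms of the parameters of [1].*

The seven entries are independent. The operators of [1] therefore give the most general leading amplitude even when SU(3) is badly broken.

However, the first three rows can also be produced by a one-body operator with different strengths for $\bar K$, $\eta$ and $\pi$. At leading order, $b$, $c$, $g$ and $e-f/2$ cannot be distinguished from flavor breaking within the NRQM. Only the rank-2 coupling tests one-body dominance without an assumption about SU(3). It is the one leading two-body coupling already known for two flavors [5].

This coupling changes the ratio of the d-wave pion amplitudes of the $K=1$ and $K=2$ towers. Relative to its NRQM value, that ratio is

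$$\rho=1+\frac{2N_cf}{d-N_ce}. \tag{3.6}$$

The fit of [1] gave $d=0.203(11)$, $e=-0.015(4)$, $f=-0.029(8)$ and $g=-0.002(5)$. Both $g$ and $e-f/2$ nearly vanish, so the fitted two-body d-wave term is almost purely of rank 2. The central values give $\rho=0.30$, or $\rho=0.50$ if $N_c$ in (3.6) is replaced by the number of spectators, $N_c-1$. The NRQM value is 1. Although $f$ looks small beside $d$, its effect is of order one.

## 4 Sum Rules

We now turn to pion decays of the nonstrange states. As in [5], we identify the amplitude in partial wave $L$, divided by $p_\pi^L$, with the matrix element of an allowed operator. For a final baryon $B$ of spin $S$, define

$$W(I,J,S)=\sum_{B^*}\frac{\Gamma_L(B^*\to B\pi)}{p_\pi^{2L+1}}. \tag{4.1}$$

The sum runs over all **70** states of isospin $I$ and spin $J$, so it does not depend on how they mix. For $N_c>3$ it includes the additional $\Delta$ resonances, whose disappearance at $N_c=3$ is part of the $N_c$ dependence of $W$. Table 3 lists the four physical s-wave sums, $Y_i$, and the eight d-wave sums, $W_i$.

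Appendix B shows that, for the d-wave,

$$W=\sum_{K=1,2}\langle P_K\rangle\Big\{w_K+u_K\big[J(J+1)-I(I+1)\big]+v_K\big[S(S+1)-I(I+1)\big]\Big\}+O(N_c^{-2}). \tag{4.2}$$

The $w_K$ are of order 1, the $u_K$ and $v_K$ are of order $1/N_c$, and

$$\langle P_K\rangle=(2S+1)(2K+1)\begin{Bmatrix}I&1&S\\2&J&K\end{Bmatrix}^2 \tag{4.3}$$

is the recoupling factor familiar from the Skyrme model [12]. For the s-wave, $Y=w+v\,[S(S+1)-I(I+1)]+O(N_c^{-2})$.

Eliminating the constants gives four sum rules, each with corrections of order $1/N_c^2$:

$$Y_1=Y_4, \tag{4.4}$$

$$Y_2+Y_3=2Y_1, \tag{4.5}$$

$$8W_3+63W_4+25W_8=6W_1+8W_2+18W_5+40W_7, \tag{4.6}$$

$$3W_1+42W_2+288W_4+50W_6=32W_3+63W_5+260W_7. \tag{4.7}$$

Every linear relation with constant coefficients that holds to this accuracy is a combination of these four. No combination survives at the next order.

| | Initial states | Final | $\langle P_1\rangle$ | $\langle P_2\rangle$ | NRQM | Data |
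|---|---|---|---|---|---|---|
| $Y_1$ | $N(1535),N(1650)$; $J=\frac12$ | $N\pi$ | | | 10 | 0.38(7) |
| $Y_2$ | $N(1520),N(1700)$; $J=\frac32$ | $\Delta\pi$ | | | 28 | 0.28(12) |
| $Y_3$ | $\Delta(1620)$; $J=\frac12$ | $N\pi$ | | | 1 | 0.067(14) |
| $Y_4$ | $\Delta(1700)$; $J=\frac32$ | $\Delta\pi$ | | | 10 | 0.29(13) |
| $W_1$ | $N(1535),N(1650)$ | $\Delta\pi$ | 1 | 0 | 100 | 2.1(1.3) |
| $W_2$ | $N(1520),N(1700)$ | $N\pi$ | 1/2 | 1/2 | 41 | 3.6(5) |
| $W_3$ | $N(1520),N(1700)$ | $\Delta\pi$ | 1/2 | 1/2 | 104 | 21.8(4.4) |
| $W_4$ | $N(1675)$; $J=\frac52$ | $N\pi$ | 0 | 2/9 | 6 | 1.04(18) |
| $W_5$ | $N(1675)$ | $\Delta\pi$ | 0 | 7/9 | 84 | 12.6(3.1) |
| $W_6$ | $\Delta(1620)$ | $\Delta\pi$ | 1/10 | 9/10 | 100 | 17.1(5.8) |
| $W_7$ | $\Delta(1700)$ | $N\pi$ | 1/20 | 1/4 | 5 | 0.65(31) |
| $W_8$ | $\Delta(1700)$ | $\Delta\pi$ | 8/25 | 2/5 | 50 | 1.3(1.0) |

*Table 3. The sums (4.1). The NRQM column gives the standard one-body SU(6) ratios at $N_c=3$ within each wave. The d-wave data are in $\mathrm{GeV}^{-4}$.*

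The NRQM indicates how large the neglected terms can be at $N_c=3$. The two sides of (4.4)–(4.7) are $10:10$, $29:20$, $2460:2640$ and $8750:9920$. By comparison, it violates the leading-order relations $W_3=W_2$ and $W_5=\frac72W_4$ by factors of 2.5 and 4.

The data column is only an illustration. It uses the Particle Data Group values collected in Tables I and II of [6], and the fraction $55(12)\%$ for $N(1675)\to\Delta\pi$ from [1]. We read the bound of 1% on $N(1535)\to\Delta\pi$ as $0.5(5)\%$, and set the unlisted d-wave $N(1700)\to\Delta\pi$ width to zero. We take $m_N$, $m_\Delta$, $m_\pi=939$, 1232, 138 MeV, and neglect correlations, mass uncertainties and the width of the $\Delta$.

| Sum rule | Left side | Right side |
|---|---|---|
| (4.4) | 0.38(7) | 0.29(13) |
| (4.5) | 0.34(12) | 0.75(14) |
| (4.6) | 272(45) | 294(59) |
| (4.7) | 1310(290) | 1660(260) |

Three of the sum rules hold within errors, while (4.5) misses by about two standard deviations. The same data violate the two leading-order relations above by factors of 6 and 3.4.

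## 5 Conclusions

We have obtained the operator expansion for $\mathbf{70}\to\mathbf{56}$ decays to all orders in $1/N_c$. In the SU(3) limit it consists of sixteen operators multiplied by polynomials in the spin of the final baryon. For arbitrary $m_s$ it is given by (3.1). The orbital angular momentum enters only through the choice of rank, so the same bases serve for **70**-plets of any $\ell$.

The expansion gives four mixing-independent sum rules that are one order more accurate than the width relations of [5,6]. It also shows that, without SU(3), the leading-order comparison between the NRQM and large $N_c$ concerns the single number $\rho$. The fit of [1] does not place this number near its NRQM value.

We have not determined $\rho$ in nature. At leading order $\rho^2$ equals both $\frac75W_1/W_5$ and $\frac{14}5W_3/W_5-\frac95$. Table 3 gives about 0.2 and 3 for these, so subleading or threshold effects are too large for a leading-order extraction. We have also not included mixing with other multiplets, or sorted the terms of (3.1) by powers of $m_s$.

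## Appendix A $N_c$ Dependence of the Decay Operators

*Collective coordinates*

Arrange the light creation operators in a $2\times2$ matrix $z_{\alpha i}=q^\dagger_{\alpha i}$. The states of $n$ light quarks are $(\det z)^kD^S_{mm'}(z)|0\rangle$ with $n=2k+2S$, where $D^S$ is the rotation matrix written as a polynomial of degree $2S$. By spin and isospin symmetry their norms do not depend on $m,m'$. Direct differentiation gives

$$\det(\partial)\,(\det z)^kz_{11}^{2S}=k(k+2S+1)(\det z)^{k-1}z_{11}^{2S},$$

so the squared norm is $k!\,(k+2S+1)!/(2S+1)$. The map

$$(\det z)^kD^S_{mm'}(z)|0\rangle\ \mapsto\ \sqrt{k!\,(k+2S+1)!}\;D^S_{mm'}(U)$$

is therefore an isometry into the functions on SU(2) of parity $(-1)^n$ under $U\to-U$.

Under this map, $z_{\alpha i}$ becomes multiplication by $U_{\alpha i}$, with a factor $\sqrt{k+2S+2}$ if the spin rises and $\sqrt{k+1}$ if it falls. Both cases are contained in

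$$q^\dagger_{\alpha i}=\left(\tfrac n2+\tfrac54+\delta\right)^{1/2}U_{\alpha i},\qquad \delta Z\equiv[\vec S^{\,2},Z]. \tag{A.1}$$

Here $n$ is $N_c-s^\dagger s$ minus a fixed integer. Now $\delta U$ is linear in $\vec S$, and $\vec S^{\,2}$ commutes with $\vec S$. Hence $\delta^lU$ is a polynomial of degree at most $l$ in $\vec S$, times components of $U$.

Expanding (A.1) therefore expresses $q^\dagger_{\alpha i}/\sqrt{N_c}$ as a power series in $\vec S/N_c$, $s/\sqrt{N_c}$, $s^\dagger/\sqrt{N_c}$ and $1/N_c$, with functions of $U$ as coefficients. The first term is $h^*_{\alpha i}$. On given low-lying states the series converges for large enough $N_c$. Adjoints and products of such series have the same form, because reordering removes operators without changing the power of $N_c$.

*Arbitrary strange quark mass*

Insert these series in an allowed operator, and write the light part of $\chi$ as $\sum_\mu\sigma^\mu h\,\beta^\mu$. In particular,

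$$[1]_*=(1+Z_0)\beta^0+\sum_\beta Z_\beta\,\beta ,$$

where the $Z$'s are series with no term of order 1 and the sum runs over (2.4). On the **70** we may therefore replace $\beta^0$ by $-(1+Z_0)^{-1}\sum Z_\beta\beta$. This gives

$$\mathcal O=\sum_pN_c^{-p}\sum_\beta\mathcal D_{p\beta}\,\beta . \tag{A.2}$$

Each $\mathcal D_{p\beta}$ is a finite sum of ordered monomials of weight $p,p-1,\dots$, multiplied by functions $\varphi(U;M)$ linear in $M$.

Suppose that (A.2) begins at order $N_c^{-p}$. Its low-lying matrix elements are then $O(N_c^{-p})$. Let $\psi$ be a fixed polynomial in $U$ times a strange Fock state, with the parity that makes $\beta^\dagger\psi$ an $N_c$-quark state. The six components of $\chi$ are orthonormal, so $[1]_*\beta^\dagger\psi\to\beta^0\beta^\dagger\psi=0$. By (2.2), the **70** state $\Pi\beta^\dagger\psi$ tends to $\beta^\dagger\psi$, and it stays in a fixed finite-dimensional space. Hence

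$$N_c^{\,p}\,\mathcal O\,\Pi\beta^\dagger\psi\ \to\ \mathcal D_{p\beta}\,\psi . \tag{A.3}$$

Polynomials of one parity can have any prescribed derivatives, up to a given order, at a given point of SU(2). If (A.3) vanishes for every $\psi$, then $\mathcal D_{p\beta}$ vanishes as a differential operator. The three vector fields $S^i$ are independent at every point, so their symmetrized monomials are independent over functions of $U$. Normal-ordered monomials in $s^\dagger,s$ are also independent. Thus (A.3) can vanish for all $\psi$ and $\beta$ only if every $\varphi$ at that order is zero. This proves that (A.2) is unique and that its first term gives the true order.

The operators $\vec S$, $s$ and $\beta$ are isoscalars. By uniqueness, each $\varphi(U;M)$ is invariant under a simultaneous isospin rotation of $U$ and $M$. Isospin acts transitively on $U$, so $\varphi$ is determined by the linear function $\varphi(1;M)$. The eight functions (2.3) are invariant, and at $U=1$ they form a basis of the linear functions of $M$. Each $\varphi$ is therefore a constant combination of them. Uniqueness also implies that strangeness is conserved term by term. This proves statements 1 and 2.

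For statement 3, take any term of (3.1). Replace $h$ and $h^\dagger$ by the light components of $q/\sqrt{N_c}$ and $q^\dagger/\sqrt{N_c}$, and write $\vec S$ as a quark bilinear. Let $\nu$ be the number of factors $\chi_s$ and $\kappa$ minus the number of factors $\bar\kappa$. The result creates a net $1-\nu$ light quanta of $q$ and, by strangeness conservation, a net $\nu$ strange ones. It is therefore allowed, and its expansion begins with the chosen term. Correcting the higher terms order by order proves the statement.

*The SU(3) limit*

The flavor tensor of an $n$-body term has $n+1$ upper and $n+1$ lower indices, including those of $M$. An SU(3)-invariant tensor of this type is a linear combination of products of Kronecker deltas [13]. Since $\mathrm{tr}\,M=0$, the term is a combination of normal-ordered products of bilinears. Exactly one bilinear contains $M$, and the others are flavor singlets.

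Put the unstarred singlets on the left and the starred bilinear on the right, and undo the normal ordering. Each contraction joins two bilinears into one. It produces a term of the same type with one body fewer and a spare factor $1/N_c$, so the process ends. Now use $[1]=N_c$, $[\vec\sigma]=2\vec S_{\rm tot}$ and $[1]_*=0$. The result is (3.3), and every term of (3.3) is itself allowed.

To prove uniqueness we need the leading terms of the $Q$'s. Expanding in the basis $h^\dagger\sigma^\mu$ shows that the light part of $h^\dagger M$ is $h^\dagger(\eta+\vec X\cdot\vec\sigma)$. Therefore

$$\begin{aligned}Q^0&\to\vec X\cdot\vec\beta+\bar\kappa\chi_s, & Q^{0j}&\to\eta\beta^j,\\ Q^k&\to\eta\beta^k-i(\vec X\times\vec\beta)^k+\bar\kappa\sigma^k\chi_s,\qquad & Q^{ij}&\to X^i\beta^j .\end{aligned} \tag{A.4}$$

These are a basis for the sixteen terms of (3.1) with $p=0$. Now substitute $\vec S_{\rm tot}=\vec S+\frac12s^\dagger\vec\sigma s$ in the first nonvanishing order of (3.3). After normal ordering, the part free of $s$ and $s^\dagger$ is the sum of $P_{p;Q}(\vec S)$ times the expressions (A.4). It is nonzero, so statement 2 for (3.1) implies statement 2 for (3.3).

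## Appendix B Derivation of the Sum Rules

Let $\mathcal A$ be the decay operator, regarded as a map into baryon-pion states. Up to a constant, (4.1) is a diagonal element of $\mathcal A\Pi\mathcal A^\dagger$. On nonstrange states $[1]_*=\beta^0+O(1/N_c)$, so (2.2) gives

$$\beta^i\,\Pi\,\beta^{j\dagger}=\delta^{ij}+O(N_c^{-2}). \tag{B.1}$$

A baryon-pion state is a function $\psi^a(U)$, where $a$ is the pion's isospin index. Setting $M=\tau^a$ in (2.3) gives an orthogonal matrix $X^{ia}$, and we change to the components $\psi^i=X^{ia}\psi^a$. Let $\vec R$ be the spin generator acting only on the $U$ dependence of $\psi^i$, and let $\vec t$ be the spin-1 matrices acting on the index $i$. Total isospin acts only on the $U$ dependence of $\psi^i$, so

$$\vec R^{\,2}=I(I+1),\qquad \vec S=\vec R+\vec t,\qquad \vec J=\vec R+\vec K,\qquad \vec K\equiv\vec L+\vec t .$$

By (3.1), $\mathcal A=(A_0+\vec R\cdot\vec A_1/N_c)\beta+O(N_c^{-2})$. Here $A_0$ and $\vec A_1$ are constant matrices from the space of $\beta^i\varepsilon^j$ to the space on which $\vec L$ and $\vec t$ act. Rotational invariance makes $A_0$ a scalar and $\vec A_1$ a vector. With (B.1),

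$$\mathcal A\Pi\mathcal A^\dagger=\sum_Kw_KP_K+\frac{\vec R\cdot\vec V}{N_c}+O(N_c^{-2}),\qquad \vec V=\vec A_1A_0^\dagger+A_0\vec A_1^{\,\dagger}, \tag{B.2}$$

where $P_K$ projects on grand spin $K$.

For the d-wave, $K=1,2,3$. The initial space contains only spins 0, 1 and 2, so $P_3A_0=0$. It follows that $w_3=0$ and $P_3\vec VP_3=0$.

By the Wigner–Eckart theorem, the diagonal blocks of $\vec V$ are proportional to $\vec K$. The blocks between $K$ and $K+1$ are proportional to those of $\vec t$, which are nonzero, and there is no block between 1 and 3. Since $\vec V$ is Hermitian,

$$\vec V=\sum_{K=1,2}\left(\alpha_K\vec KP_K+\gamma_KP_K\vec t+\gamma_K^*\,\vec t\,P_K\right), \tag{B.3}$$

with $\alpha_K$ real. The $(2,3)$ block fixes $\gamma_2$, the $(1,2)$ block then fixes $\gamma_1$, and the diagonal blocks fix the $\alpha_K$.

We now use

$$2\vec R\cdot\vec K=J(J+1)-I(I+1)-K(K+1),\qquad 2\vec R\cdot\vec t=S(S+1)-I(I+1)-2 .$$

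Taking the diagonal element of (B.2), and absorbing constants in $w_K$, gives (4.2). The factor (4.3) is the squared overlap between coupling $\vec t$ first to $\vec R$ and coupling it first to $\vec L$. Explicitly,

$$\begin{aligned}W_1&=w_1+3v_1, & W_5&=\tfrac79(w_2+8u_2+3v_2),\\ W_2&=\tfrac12(w_1+w_2+3u_1+3u_2),\quad & W_6&=\tfrac1{10}(w_1-3u_1)+\tfrac9{10}(w_2-3u_2),\\ W_3&=W_2+\tfrac32(v_1+v_2), & W_7&=\tfrac1{20}(w_1-3v_1)+\tfrac14(w_2-3v_2),\\ W_4&=\tfrac29(w_2+8u_2), & W_8&=\tfrac8{25}w_1+\tfrac25w_2 .\end{aligned} \tag{B.4}$$

Substitution verifies (4.6) and (4.7). For the s-wave only $K=1$ occurs and $\vec V\propto\vec t$. Then $(Y_1,Y_2,Y_3,Y_4)=(w,\,w+3v,\,w-3v,\,w)$, which gives (4.4) and (4.5).

There are no other linear relations. By statement 3, the $w_K$ can be varied freely through $A_0$. The $u_K$ and $v_K$ can be varied by multiplying $\mathcal A$ on the left by $1+\sum_K(\alpha_K\vec R\cdot\vec K+\gamma_K\vec R\cdot\vec t\,)P_K/N_c$. The system (B.4) has rank six, since it can be solved successively for $v_2,v_1,w_1,w_2,u_2,u_1$. The s-wave system has rank two. This leaves exactly two relations in each wave.

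Finally, multiply $\mathcal A$ by $1+\vec R^{\,2}P_K/N_c^2$. The differences between the two sides of (4.6) and (4.7) change at order $1/N_c^2$, in proportion to $(6,-8)$ for $K=1$ and $(0,-20)$ for $K=2$. These vectors are independent, so no combination of the two rules is protected. In the s-wave, a factor $1+\vec R^{\,2}/N_c^2$ violates (4.4), while $1+(\vec R\cdot\vec t\,)^2/N_c^2$ violates only (4.5).

## Appendix C The Couplings of Ref. [1]

*Large $N_c$*

The two-body sums in (3.4) and (3.5) are

$$\sum_{x\ne*}M_x\sigma_x^\mu\sigma_*^j=N_cQ^{\mu j}-[\sigma^\mu\sigma^jM]_* .$$

The last term is subleading. Table 2 follows from (A.4) and the fact that the rank-1 part of $T^{ij}X^i(\vec\beta\times\vec\varepsilon)^j$ is $-\frac12T^{ij}(\vec X\times\vec\beta)^i\varepsilon^j$. The leading d-wave pion amplitude is

$$-i(d-N_ce)\,T^{ij}(\vec X\times\vec\beta)^i\varepsilon^j+iN_cf\,T^{ij}X^i(\vec\beta\times\vec\varepsilon)^j . \tag{C.1}$$

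The second term involves only the $K=1$ combination $\vec\beta\times\vec\varepsilon$. The $K=1$ part of the first is $\frac i2(d-N_ce)T^{ij}X^i(\vec\beta\times\vec\varepsilon)^j$. Adding them gives (3.6).

For the first term alone, contracting two Levi-Civita symbols gives $A_0A_0^\dagger\propto1-\mathcal P$, where $\mathcal P$ exchanges the index of $X$ with one index of $T$. Permutation symmetry gives $\mathcal P=1$ for $K=3$ and $\mathcal P=-\frac12$ for $K=2$. Since $\mathrm{tr}\,\mathcal P=5$, the value for $K=1$ is $\frac16$. Hence $w_1/w_2=\frac59\rho^2$ at leading order. With (B.4), this gives the two expressions for $\rho^2$ in Section 5.

*Three colors*

The numerical value of $\rho$ depends on reading the normalizations and signs of [1] correctly, so we check them against the widths printed there. Call the four operators in (3.5) $D,E,F,G$, and let quark 3 be excited. The nucleon is $(\xi^\lambda\phi^\lambda+\xi^\rho\phi^\rho)/\sqrt2$, where $\xi$ and $\phi$ are the usual three-quark spin and isospin functions.

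For $N(1675)\to N\pi$, take the stretched state $\uparrow\uparrow\uparrow\phi^\lambda$ and a pion with $L_z=2$. Up to a common factor, the operators act as

$$D=\sigma_3^-\tau_3,\qquad F=\sigma_1^-\tau_1+\sigma_2^-\tau_2,\qquad G=\sigma_3^-(\tau_1+\tau_2),\qquad E=G-F .$$

The SU(6) generator $D+F$ cannot connect the two multiplets, so $F=-D$. In $\phi^\lambda$, $\tau_3$ carries $-\frac13$ of the total isospin, so $G=-4D$. The amplitude is proportional to $d-3e-f-4g=0.285$.

For $\Delta(1700)\to N\pi$, the initial state is $\xi^\lambda\phi^S$. Rank 2 cannot connect two states of quark spin $\frac12$, so $F=-E/2$. The total isospin generator cannot change $I$, so $G=-D$. Put $\tau_0=\langle\phi^\lambda|\tau^z_3|\phi^S\rangle$. Then $D\propto-\tau_0/3$, while

$$E\propto\langle\xi^\rho|\tfrac i2\big((\vec\sigma_1-\vec\sigma_2)\times\vec\sigma_3\big)^z|\xi^\lambda\rangle\,\langle\phi^\rho|\tau_1^z-\tau_2^z|\phi^S\rangle=\left(-\tfrac2{\sqrt3}\right)\left(-\sqrt3\,\tau_0\right).$$

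Thus $E=-6D$, and the amplitude is proportional to $d-6e+3f-g=0.208$.

Using the one-body ratio $5/6$ from Table 3, and pion momenta of 580 and 563 MeV at the nominal masses, we find

$$\frac{\Gamma(\Delta(1700)\to N\pi)}{\Gamma(N(1675)\to N\pi)}=\frac56\left(\frac{580}{563}\right)^5\left(\frac{0.208}{0.285}\right)^2\approx0.515 .$$

The fitted widths in [1] give $(0.120\times259.7)/(0.383\times158.0)=0.515$, which confirms our reading. The one-body operator alone would give 0.97.
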